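\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}\newcommand{\la}{\lambda}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\sGr}{\mathrm{sGr}}\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Wronski map and classifying spaces]{Wronski map, self-dual Grassmannian, and classifying spaces of Langlands dual groups}
\author{Claude}
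\date{Autonomous unpublished manuscript}

\begin{abstract}
As the marked points move and collide, the joint spectra of the Gaudin model of a simple Lie algebra $\g$ form projective varieties with finite Wronski maps to spaces of polynomials. Examples are the Grassmannian, the even self-dual Grassmannian, and all their cycles in the sense of Lu, Mukhin, and Varchenko. We prove that these varieties are simply connected. Our main result is that, up to a degree which tends to infinity with the number of marked points, the homotopy fiber of the Wronski map is the classifying space of the simply connected group Langlands dual to $\g$.

We also identify the self-dual Grassmannian $\sGr(N,d)$ with a linear section of a Pfaffian or symmetric determinantal variety. We deduce that, below its complex dimension, it has the homotopy type of $BGSp_N$ if $N$ is even and of $BGO_N$ if $N$ is odd.
\end{abstract}

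\maketitle

\section{Introduction}
The Grassmannian $\Gr(N,d)$ of $N$-dimensional spaces of polynomials of degree less than $d$ has two well known roles. In topology it approximates the classifying space $BGL_N$. In representation theory it is the spectrum of the $\mathfrak{gl}_N$ Gaudin model: the Wronski map $\Gr(N,d)\to\bP^{N(d-N)}$ is finite, and its fibers are joint spectra of the Bethe algebra, see \cite{MTV}.

Lu, Mukhin, and Varchenko \cite{LMV} used the second role to stratify $\Gr(N,d)$ by collections of partitions. The closures of their strata are called cycles. The Wronski map sends a cycle onto a swallowtail cycle, the closure of a set of polynomials with prescribed multiplicities of roots. They also introduced the self-dual Grassmannian $\sGr(N,d)$, which has the same structure for $\mathfrak{so}_{2r+1}$ if $N=2r$ and for $\mathfrak{sp}_{2r}$ if $N=2r+1$. Section 4.7 of \cite{LMV} poses the problem of finding the geometry and topology of these varieties and treats some examples of dimension at most three. In general the varieties are singular, and they can be reducible.

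In this paper we show that the first role persists too, for every simple Lie algebra $\g$. The group which appears is the simply connected group $G$ whose Lie algebra is Langlands dual to $\g$.

Take dominant weights $\bm\mu=(\mu_1,\dots,\mu_s)$ and multiplicities $\bm n=(n_1,\dots,n_s)$ such that $\sum n_a\mu_a$ is in the root lattice. Monodromy-free opers with $n_a$ singular points of weight $\mu_a$, together with their limits, form a projective variety $\Gr_{\bm\mu}(\bm n)$. The positions of the singular points define the Wronski map
\[
\Wr:\Gr_{\bm\mu}(\bm n)\to\bP^{n_1}\times\dots\times\bP^{n_s}.
\]
It is finite of degree $\dim(\bigotimes_aV_{\mu_a}^{\otimes n_a})^\g$. The vector representation of $\mathfrak{sl}_N$ gives $\Gr(N,d)$, and the spin representation of $\mathfrak{so}_{2r+1}$ gives $\sGr(2r,d)$. Each $\Gr_{\bm\mu}(\bm n)$ contains cycles $Z$, which cover swallowtail cycles $C$.

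Our main result, Theorem \ref{main}, says that {\it the homotopy fiber of the finite map $\Wr:Z\to C$ is $BG$ up to any given degree $k$}. It applies when the labels of the singular points are taken from a fixed finite set and sufficiently many of the points have nonzero weight. In particular, in degrees less than $k$,
\[
\pi_i(Z)=\pi_i(C)\oplus\pi_{i-1}(G),\qquad H^*(Z,\Q)=H^*(C,\Q)\otimes H^*(BG,\Q).
\]
For $Z=\Gr_{\bm\mu}(\bm n)$ the range grows linearly with the number of points. Thus the actual fibers of the Wronski map are counted by representations of $\g$, while its homotopy fiber recovers the dual group.

\medskip

For the self-dual Grassmannian we obtain a precise range, for both parities of $N$. We show that $\sGr(N,d)$ is the projectivization of the set of polynomials $\omega(x,y)$ of degree less than $d$ in each variable which have rank $N$ and are divisible by $(x-y)^{N-1}$, see Theorem \ref{det}. It follows that the classifying maps
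\[
\sGr(2r,d)\to BGSp_{2r},\qquad \sGr(2r+1,d)\to BGO_{2r+1}
\]
are $n$-connected, where $n$ is the complex dimension of the source, see Theorem \ref{sd}. This range cannot be increased in general.

These results solve the problem of \cite{LMV} in the indicated degrees. We do not compute the cohomology above them, nor the cohomology of the open strata. For individual cycles of $\sGr(2r+1,d)$, Theorem \ref{main} describes finite birational models, see Remark \ref{odd}.

\medskip

The proof of Theorem \ref{main} has two parts. First we show that adding singular points at infinity does not change the cohomology in low degrees. This way of stabilizing goes back to Arnold \cite{A} and Segal \cite{S}. The new ingredient is a vanishing theorem for the analogs of Schubert cells, which are singular affine cones. We cut them into pieces on which the Bethe ansatz equations of \cite{MV} define affine complete intersections, locally in the source. In the second part we identify the stable cohomology. We write the triviality of monodromy as a bounded number of equations in an arbitrarily large number of unknowns.

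The closest earlier result is due to Beraldo, Kazhdan, and Schlank \cite{BKS}. They used a Lefschetz type estimate to prove that the infinite-dimensional space of generic extended oper structures on a local system is homologically contractible for classical groups. For irreducible local systems and all groups this is obtained in \cite{GLC}. The second part of our proof is in the spirit of \cite{BKS}, with different equations which exist in all types. Those works do not describe the varieties with a fixed number of singular points. Determinantal varieties appear in the related setting of harmonic spheres in \cite{Fe}.

\medskip

The paper is arranged as follows. Section \ref{sec opers} recalls opers and the Bethe algebra. In Section \ref{sec gr} we define the varieties and state the main theorem. The results on the self-dual Grassmannian are stated in Section \ref{sec sgr}. Section \ref{sec cells} contains the vanishing theorem, and Section \ref{sec proof} contains the proofs of the main results.

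\section{Lie algebras and opers}\label{sec opers}
\subsection{Lie algebras}
Let $\g$ be a complex simple Lie algebra of rank $r$, with simple roots $\alpha_j$, coroots $\check\alpha_j$, fundamental weights $\omega_j$, and Cartan matrix $a_{ij}=\langle\alpha_j,\check\alpha_i\rangle$. Let $P$ and $Q$ be the weight and root lattices, $P^+$ the set of dominant weights, and $Q^+=\sum\N\alpha_j$, where $\N=\Z_{\ge0}$. Put $\rho=\sum\omega_j$ and $e=|P/Q|$. For $\nu\in P$ let $|\nu|$ be the sum of its coefficients in the basis of simple roots. Let $V_\nu$ be the irreducible module with highest weight $\nu$, and let $V_{\nu^*}$ be its dual.

For $\bm\mu\in(P^+)^s$ and $\bm l\in\N^s$ put $|\bm l|=\sum l_a$ and $\bm\mu(\bm l)=\sum l_a\mu_a$. Define
\[
\Sigma_{\bm\mu}=\Big\{(\nu,\bm l)\in P^+\times\N^s\ \Big|\ V_\nu\subset\bigotimes\nolimits_aV_{\mu_a}^{\otimes l_a}\Big\}.
\]
A {\it label monoid} is a finitely generated submonoid $\Sigma\subset P^+\times\N^s$ with two properties. It contains $(\nu,0)$ only for $\nu=0$. If it contains $(\nu,\bm l)$ and $(\nu',\bm l')$, then it contains $(\xi,\bm l+\bm l')$ for every $V_\xi\subset V_\nu\otimes V_{\nu'}$.

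\begin{lem}
The set $\Sigma_{\bm\mu}$ is a label monoid.
\end{lem}
\begin{proof}
Only finite generation needs a proof. The modules $V^{\otimes l}$ and $\mathrm{Sym}^l(V^{\oplus\dim V})$ have the same irreducible constituents. Hence $\Sigma_{\bm\mu}$ is the set of weights and multidegrees of singular vectors in $\bigotimes_a\mathrm{Sym}(V_{\mu_a}^{\oplus\dim V_{\mu_a}})$. The singular vectors form a finitely generated domain, see \cite[Theorem 9.4]{G}.
\end{proof}

\begin{lem}\label{absorb}
Let $\bm\la\in(P^+)^t$ and $\la_1\ne0$. There are positive integers $\tau,K$ with the following properties.
\begin{enumerate}
\item The module $V_{\la_1}^{\otimes\tau}$ contains $V_0$ and $V_{e\omega_1},\dots,V_{e\omega_r}$.
\item If $\nu\in P^+$, $\bm l\in\N^t$, $\bm\la(\bm l)-\nu\in Q$, and $l_1\ge K(1+|\nu|)$, then $(\nu,\bm l)\in\Sigma_{\bm\la}$.
\end{enumerate}
\end{lem}
\begin{proof}
For any module $V$, the power $V^{\otimes\dim V}$ contains $V_0$. For $V=V_{\la_1}$ this power is a faithful representation of the adjoint group. So every $V_\xi$ with $\xi\in P^+\cap Q$ occurs in all its large tensor powers. Choose $\tau$ such that (1) holds, every $V_{\la_a}^{\otimes\tau}$ contains $V_0$, and $V_{\la_1}^{\otimes\tau}$ contains $V_\xi$ for all $\xi$ in a finite set of generators of $P^+\cap Q$.

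Write $\bm l=\bm l'+\tau\bm l''$ with $0\le l'_a<\tau$. The weight $\kappa=\bm\la(\bm l')$ is bounded, and $\nu+\kappa^*\in P^+\cap Q$. If $K$ is large, then $\nu+\kappa^*$ is a sum of at most $l_1''$ generators. Hence $(\nu+\kappa^*,\tau\bm l'')\in\Sigma_{\bm\la}$. Now (2) follows from $V_\nu\subset V_\kappa\otimes V_{\nu+\kappa^*}$.
\end{proof}

\subsection{Opers and horizontal curves}
Let $G$ be the simply connected group with Lie algebra Langlands dual to $\g$. Fix opposite Borel subgroups $B_\pm=HU_\pm$ and Chevalley generators $f_1,\dots,f_r$ of the Lie algebra of $U_-$. The cocharacter lattice of $H$ is $Q$, and we write $h^\gamma$ for the value of $\gamma\in Q$ at $h$. Let $v_1,\dots,v_r$ be highest weight vectors of the fundamental representations of $G$. The map $g\mapsto(gv_1,\dots,gv_r)$ embeds $G/U_+$ in a vector space. The degree of $\varphi:\bP^1\to G/B_+$ is $\sum\beta_j\alpha_j$, where $\beta_j$ is the degree of the projective curve $\varphi v_j$.

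The curve $\varphi$ is {\it horizontal} if its local holomorphic lifts $g$ to $G$ satisfy $g^{-1}g'\in\sum c_jf_j+\mathfrak b_+$, where no $c_j$ is identically zero. Its {\it weight} at $z\in\bP^1$ is $\nu_z=\sum\ord_z(c_j)\omega_j$, computed in a local coordinate. Counting the zeros of the $c_j$ gives the Pl\"ucker formula
\begin{equation}\label{plucker}
\deg\varphi=2\rho+\sum\nolimits_{z\in\bP^1}\nu_z .
\end{equation}
We use the following standard facts, see \cite{DS,F,MV}.

\smallskip

(a) Let $\delta_1,\dots,\delta_r$ be the degrees of the basic invariants of $\g$, and let $\sum f_j+\sum\C\zeta_i$ be the Kostant slice, with $\zeta_i$ of height $\delta_i-1$. Near a point of weight zero, a horizontal curve has a lift $\gamma$, unique up to the center, such that
\begin{equation}\label{can}
\gamma^{-1}\gamma'=\sum f_j+\sum u_i(x)\zeta_i .
\end{equation}
This identifies horizontal curves modulo $G$ with monodromy-free opers $\nabla=\partial_x+\sum f_j+\sum u_i\zeta_i$ with regular singularities. The word {\it oper} will always mean such an oper. Under M\"obius transformations, $u_i$ transforms as a $\delta_i$-differential. It has poles of order at most $\delta_i$, and only at points of nonzero weight. The top polar coefficients at $z$ and the weight $\nu_z$ determine each other.

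\smallskip

(b) Call a tuple $(c_1,\dots,c_r)$ of nonzero rational functions {\it exact} if the equation
\begin{equation}\label{eta}
\eta^{-1}\eta'=\sum c_jf_j
\end{equation}
has a rational solution with values in $U_-$. The solutions are given by iterated integrals, so this is equivalent to triviality of monodromy. For an exact tuple the curve $\eta B_+$ is horizontal. Every horizontal curve meets the big cell and therefore has this form. For all $z\in\bP^1$, with $W$ the Weyl group,
\begin{equation}\label{residue}
\nu_z+\rho\in W\Big(\rho+\sum\nolimits_j\ord_z(c_j\,dx)\,\omega_j\Big).
\end{equation}

\subsection{Bethe algebra}
Let $z_1,\dots,z_m\in\C$. For $a\in\g$, the current $a(x)=\sum_ba^{(b)}/(x-z_b)$ acts on $V_{\la_1}\otimes\dots\otimes V_{\la_m}$. The Bethe algebra of \cite{FFR} is generated by commuting operators $S_1(x),\dots,S_r(x)$, which commute with $\g$. Each $S_i(x)$ is a universal noncommutative polynomial in the currents and their derivatives. It is homogeneous of degree $\delta_i$ if the $k$-th derivative of a current has degree $k+1$.

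\begin{thm}[{\cite[Corollary 3.3]{R}, see also \cite{F2}}]\label{ryb}
The $S_i$ can be chosen so that the following holds for all distinct $z_1,\dots,z_m$. The joint eigenvalues of $S_1(x),\dots,S_r(x)$ on the singular vectors of weight $\nu^*$ in $\bigotimes_bV_{\la_b}$ are exactly the coefficients $(u_1,\dots,u_r)$ of the opers with weight $\la_b$ at $z_b$, weight $\nu$ at $\infty$, and weight zero elsewhere.\qed
\end{thm}

\section{Grassmannians of opers and their cycles}\label{sec gr}
\subsection{Cells and Grassmannians}
For a tuple $\bm p=(p_1,\dots,p_s)$ of nonzero polynomials, $\deg\bm p$ and $\ord_z\bm p$ are vectors in $\N^s$. The {\it label} of a pair $(\bm p,\nabla)$ at $z\in\C$ is $(\nu_z,\ord_z\bm p)$. Let $\A^{\bm m}$ be the space of tuples of monic polynomials of degree $\bm m$.

For a label monoid $\Sigma$, the {\it cell} $A_{\bm m,\nu}(\Sigma)$ is the set of pairs $(\bm p,\nabla)$ such that $\bm p\in\A^{\bm m}$, $\nu_\infty=\nu$, and the labels at all $z\in\C$ belong to $\Sigma$. We embed it in an affine space by the coefficients of the polynomials
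\begin{equation}\label{coord}
p_1,\dots,p_s,\qquad (p_1\cdots p_s)^{\delta_i}u_i,\quad i=1,\dots,r.
\end{equation}

Let $\bP_{\bm n}=\prod\bP^{n_a}$ be the space of tuples of nonzero polynomials with $\deg p_a\le n_a$, each taken up to a scalar. Put $\ord_\infty\bm p=\bm n-\deg\bm p$. The {\it Grassmannian of opers} $\Gr_{\bm\mu}(\bm n)$ is the set of pairs $(\bm p,\nabla)$ with $\bm p\in\bP_{\bm n}$ whose labels at all $z\in\bP^1$ belong to $\Sigma_{\bm\mu}$. By \eqref{coord}, it is an invariant subset of a $PGL_2$-equivariant vector bundle over $\bP_{\bm n}$. The projection $\Wr:\Gr_{\bm\mu}(\bm n)\to\bP_{\bm n}$ is the {\it Wronski map}. We have
\begin{equation}\label{cells}
\Gr_{\bm\mu}(\bm n)=\bigsqcup_{(\nu,\,\bm n-\bm m)\in\Sigma_{\bm\mu}}A_{\bm m,\nu}(\Sigma_{\bm\mu}).
\end{equation}

\begin{lem}\label{finite}
The cell $A_{\bm m,\nu}(\Sigma_{\bm\mu})$ is a closed subvariety of the affine space and is finite over $\A^{\bm m}$. It is empty unless $(\nu^*,\bm m)\in\Sigma_{\bm\mu}$. The set $\Gr_{\bm\mu}(\bm n)$ is a projective variety, and $\Wr$ is finite.
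\end{lem}
\begin{proof}
Attach arbitrary points $z_b\in\C$ to the factors of $\bigotimes_aV_{\mu_a}^{\otimes m_a}$. The coefficients of $\prod_b(x-z_b)^{\delta_i}S_i(x)$ are commuting operators which depend polynomially on the $z_b$. Their joint spectrum on the singular vectors of weight $\nu^*$ is therefore a closed subvariety, finite over $\C^{|\bm m|}$.

If some $z_b$ coincide, decompose the product of the corresponding factors into irreducibles. Theorem \ref{ryb} then shows that the image of the joint spectrum under symmetrization in the $z_b$ is exactly $A_{\bm m,\nu}(\Sigma_{\bm\mu})$. This proves the first two statements. The last one follows because $\Wr^{-1}(\A^{\bm n})=A_{\bm n,0}(\Sigma_{\bm\mu})$ and the translates of $\A^{\bm n}$ by $PGL_2$ cover $\bP_{\bm n}$.
\end{proof}

In particular, if the cells in \eqref{cells} are ordered by increasing $|\bm m|$, then every initial union is closed.

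\begin{eg}\label{ex gr}
Let $\g=\mathfrak{sl}_N$ and $\bm\mu=(\omega_1)$. The labels $(\nu,l)\in\Sigma_{\omega_1}$ are the partitions of $l$ with at most $N$ parts. Send a space of polynomials to its Wronskian and the oper of its osculating flag curve. This is a bijective morphism, hence a homeomorphism, $\Gr(N,d)\to\Gr_{\omega_1}(N(d-N))$.

Similarly, for $\g=\mathfrak{so}_{2r+1}$ the reduced Wronskian gives a homeomorphism $\sGr(2r,d)\to\Gr_{\omega_r}(2d-4r)$, see \cite[Section 4.5 and Theorem 6.7]{LMV}.
\end{eg}

\subsection{Frames}
For a tuple $\bm p$ put $T_j=\prod_ap_a^{\langle\mu_a,\check\alpha_j\rangle}$. A {\it frame} of $(\bm p,\nabla)$ is a rational map $g$ to $G/U_+$ which lifts a horizontal curve with oper $\nabla$ and satisfies $g^{-1}g'\in\sum T_jf_j+\mathfrak b_+$. Write $g=\eta\prod_iy_i^{\alpha_i}$ with $\eta\in U_-$. The condition then says that $\eta$ solves \eqref{eta} for
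\begin{equation}\label{c}
c_j=c_j(\bm p,\bm y)=T_j\prod\nolimits_iy_i^{-a_{ji}}.
\end{equation}

The weights $\mu_a$ define a homomorphism $\chi$ from $(\C^*)^s$ to the maximal torus of the adjoint group $G_{\rm ad}$. The group $G$ acts on frames by left multiplication, and $t\in(\C^*)^s$ acts by $(\bm p,g)\mapsto(t\bm p,\chi(t)^{-1}g\chi(t))$. This gives an action of a semidirect product $\wh G=G\rtimes(\C^*)^s$.

In Example \ref{ex gr}, the group $\wh G$ is $GL_N$ or $GSp_{2r}$. In the first case a frame is a basis of the space of polynomials whose Wronski determinant equals $p$.

\begin{lem}\label{frames}
Over $\Gr_{\bm\mu}(\bm n)$, and over any cell $A_{\bm m,\nu}(\Sigma_{\bm\mu})$, the vectors $gv_j$ are polynomials of bounded degree. The pairs $(\bm p,g)$, where $\bm p$ runs over all representatives, form a principal $\wh G$-bundle. Here the topology is given by the coefficients of $\bm p$ and of the $gv_j$.
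\end{lem}
\begin{proof}
Lift a horizontal curve with oper $\nabla$ to a regular map $\C\to G/U_+$. Multiply it on the right by $\prod_{z\in\C}(x-z)^{\bm\mu(\ord_z\bm p)-\nu_z}$ and by a suitable constant in $H$. The result is a frame, and it is the only frame over this curve up to the center. Thus $G$ acts simply transitively on the frames of $(\bm p,\nabla)$. The exponents belong to $Q^+$, so the $gv_j$ are polynomials. By \eqref{plucker},
\begin{equation}\label{deg}
\sum\nolimits_j\deg(gv_j)\,\alpha_j=\bm\mu(\deg\bm p)+\nu_\infty+2\rho.
\end{equation}

Choose $x_0$ which is not a root of any $p_a$. Near $x_0$, choose a branch of an $H$-valued function $h$ with $\check\alpha_j(h)=T_j^{-1}$, depending continuously on $\bm p$. Then $gh$ has a unique lift $\gamma$ of the form \eqref{can}, given by universal formulas in the derivatives of $gh$. Conversely, $\gamma$ is recovered from $\nabla$ and $\gamma(x_0)$ by solving \eqref{can}. Polynomials of bounded degree converge if they converge near $x_0$. Hence $\gamma(x_0)$ gives a local trivialization.
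\end{proof}

\subsection{Topology of cycles}
Fix $\bm\mu$ and distinct nonzero labels $\sigma_a=(\la_a,\bm l^{(a)})\in\Sigma_{\bm\mu}$, $a=1,\dots,t$. For a polynomial $q$ write $q^{\bm l}=(q^{l_1},\dots,q^{l_s})$. For $\bm n\in\N^t$ the formula
\begin{equation}\label{theta}
(\bm q,\nabla)\mapsto(\bm p,\nabla),\qquad \bm p=\prod\nolimits_aq_a^{\bm l^{(a)}},
\end{equation}
defines a finite map $\Gr_{\bm\la}(\bm n)\to\Gr_{\bm\mu}(\sum n_a\bm l^{(a)})$. We call its image $Z_{\bm n}$ a {\it cycle}. We call the image $C_{\bm n}$ of $\bP_{\bm n}$ under $\bm q\mapsto\bm p$ the corresponding {\it swallowtail cycle}.

Joint eigenvalues depend continuously on parameters. So $Z_{\bm n}$ is the closure of the set of pairs with $n_a$ points of label $\sigma_a$ for each $a$. In Example \ref{ex gr}, the $Z_{\bm n}$ are exactly the cycles of \cite{LMV}, by Theorems 3.8 and 4.13 of that paper. A Grassmannian $\Gr_{\bm\mu}(\bm n)$ is itself a cycle: take $\bm\la=\bm\mu$ and let the $\bm l^{(a)}$ be the coordinate vectors.

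\begin{prop}\label{pi1}
Every nonempty cycle and every swallowtail cycle is connected and simply connected.
\end{prop}

Let $\wt Z_{\bm n}\to Z_{\bm n}$ be the $\wh G$-bundle of frames, and let $\wt C_{\bm n}\to C_{\bm n}$ be the $(\C^*)^s$-bundle of representatives $\bm p$. The equivariant map $\pi:\wt Z_{\bm n}\to\wt C_{\bm n}$, $(\bm p,g)\mapsto\bm p$, gives a factorization of the Wronski map
\begin{equation}\label{class}
Z_{\bm n}\to\mc B_{\bm n}=(E\wh G\times\wt C_{\bm n})/\wh G\to C_{\bm n}.
\end{equation}
The second map is a bundle with fiber $BG$. The first map has the same homotopy fibers as $\pi$. Recall that a map is {\it $k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

\begin{thm}\label{main}
Suppose $\la_1\ne0$. For every $k$ there is $n_0$, depending only on $k$, $\bm\mu$, and the labels, with the following property. If $n_1\ge n_0$ and $\bm\la(\bm n)\in Q$, then the maps $\wt Z_{\bm n}\to\wt C_{\bm n}$ and $Z_{\bm n}\to\mc B_{\bm n}$ are $k$-connected. In particular, the homotopy fiber of $\Wr:Z_{\bm n}\to C_{\bm n}$ has a $k$-connected map to $BG$.

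If the vectors $\bm l^{(a)}$ are linearly independent, as for $Z_{\bm n}=\Gr_{\bm\mu}(\bm n)$, then $n_0$ can be taken linear in $k$.
\end{thm}

Proposition \ref{pi1} and Theorem \ref{main} are proved in Sections \ref{proof pi1}--\ref{proof main}. Both assumptions are needed. If $\bm\la(\bm n)\notin Q$, then $Z_{\bm n}$ is empty, and if all weights are zero, then $Z_{\bm n}=C_{\bm n}$.

\begin{cor}\label{cor main}
Under the assumptions of Theorem \ref{main}, in degrees less than $k$ we have
\[
\pi_i(Z_{\bm n})=\pi_i(C_{\bm n})\oplus\pi_{i-1}(G),\qquad
H^*(Z_{\bm n},\Q)=H^*(C_{\bm n},\Q)[I_1,\dots,I_r],
\]
where $\deg I_i=2\delta_i$. For every weight $\mu\ne0$ there is $c>0$ such that the classifying map $\Gr_\mu(n)\to B\wh G$ is $\lfloor cn\rfloor$-connected for all large $n$ with $n\mu\in Q$.
\end{cor}
\begin{proof}
The splitting of $\wh G\to(\C^*)^s$ gives a section of $\mc B_{\bm n}\to C_{\bm n}$. The homomorphism $\wh G\to G_{\rm ad}$ gives a rational equivalence $\mc B_{\bm n}\to C_{\bm n}\times BG_{\rm ad}$. For $\Gr_\mu(n)$, the space $\wt C_n=\C^{n+1}\setminus0$ is $2n$-connected.
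\end{proof}

\begin{eg}
Consider a nonempty $\mathfrak{gl}_N$-cycle labeled by $n$ copies of one partition whose $N$ parts are not all equal. In a range linear in $n$, its integral cohomology is a polynomial ring with generators of degrees $2,4,\dots,2N$, whatever the partition is.

For $\g$ of type $\rm E_8$ and any $\mu\ne0$, the varieties $\Gr_\mu(n)$ approximate $\C\bP^\infty\times BE_8$. For large $n$, their only nonzero homotopy groups in degrees at most $16$ are $\pi_2=\pi_4=\pi_{16}=\Z$.
\end{eg}

\begin{rem}\label{odd}
A cycle of $\sGr(2r+1,d)$ is the image of a variety $\Gr_{\bm\la}(\bm n)$ for $\g=\mathfrak{sp}_{2r}$ under a finite map, which is bijective over the open stratum. Theorem \ref{main} applies to this model with $G=Spin_{2r+1}$. If all labels of the cycle are equal, then the map is a homeomorphism.
\end{rem}

\section{The self-dual Grassmannian}\label{sec sgr}
\subsection{Determinantal description}
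Let $2\le N\le d$. For $X\in\Gr(N,d)$, let $X^\vee$ be the $N$-dimensional space of Wronskians of $N-1$ elements of $X$. The set $\sGr(N,d)$ consists of all $X$ such that $X=\psi X^\vee$ for some rational function $\psi$. Put $m=d-N$. Put $n=2m$ if $N$ is even and $n=m$ if $N$ is odd.

Let $\mc M$ be the space of polynomials $\omega(x,y)$ of degree less than $d$ in each variable such that $\omega(y,x)=(-1)^{N-1}\omega(x,y)$. It is the space of skew-symmetric or symmetric $d\times d$ matrices. The rank of $\omega$ is the dimension of the span $X_\omega$ of the polynomials $\omega(\cdot,y)$. Let $\mc R\subset\bP(\mc M)$ be the variety of elements of rank at most $N$. Let $\mc L\subset\mc M$ be the subspace of polynomials divisible by $(x-y)^{N-1}$.

\begin{thm}\label{det}
The scheme $\mc R\cap\bP(\mc L)$ is a local complete intersection of pure dimension $n$, and all its points have rank exactly $N$. The map $\omega\mapsto X_\omega$ is a closed embedding of this scheme in $\Gr(N,d)$ with image $\sGr(N,d)$.
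\end{thm}

\subsection{Topology}
Let $G_N=GSp_N$ if $N$ is even and $G_N=GO_N=\C^*\times SO_N$ if $N$ is odd. By Theorem \ref{det}, the tautological bundle on $\sGr(N,d)$ has structure group $G_N$.

\begin{thm}\label{sd}
The classifying map $\sGr(N,d)\to BG_N$ is $n$-connected.
\end{thm}

Theorems \ref{det} and \ref{sd} are proved in Section \ref{proof sd}.

\begin{cor}
In degrees less than $n$, the ring $H^*(\sGr(2r,d),\Z)$ is polynomial with generators of degrees $2,4,8,\dots,4r$, and $H^*(\sGr(2r+1,d),\Z)=H^*(\C\bP^\infty\times BSO_{2r+1},\Z)$.\qed
\end{cor}

\begin{eg}
If $N$ is odd and $d\ge N+3$, then $H_2(\sGr(N,d),\Z)=\Z\oplus\Z/2$. So $\sGr(N,d)$ has no paving by affine spaces.

By \cite[Section 4.7]{LMV}, the surface $\sGr(2r+1,2r+3)$ consists of $r+1$ planes glued along a conic. Its second homology group is $\Z\oplus(\Z/2)^r$. Hence for $r\ge2$ its classifying map is not $3$-connected, and the range in Theorem \ref{sd} is exact.
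\end{eg}

\section{Cohomology of cells}\label{sec cells}
From now on, cohomology means sheaf cohomology with coefficients in an arbitrary field. None of the constants depends on the field.

\begin{thm}\label{vanish}
For every label monoid $\Sigma$ there is $c>0$ such that, for all $\bm m$ and $\nu$,
\[
H^i_c(A_{\bm m,\nu}(\Sigma))=0\quad\text{for}\quad i<c|\bm m|-2\dim U_+.
\]
\end{thm}

\subsection{Opers without base points}
We use the following form of Artin's vanishing theorem, see \cite[Section 4.1]{BBD}. Suppose that an affine variety $Y$ is locally, in the analytic topology, the zero set of $b$ functions on a manifold of dimension $a+b$. Then its constant sheaf lies in perverse degrees at least $a$. Consequently $H^i_c(Y)=0$ for $i<a$.

\begin{lem}\label{key}
Let $M$ be a smooth affine variety of pure dimension with a morphism $M\to\A^{\bm m}$. Let $Y$ be the subset of $M\times_{\A^{\bm m}}A_{\bm m,\nu}(\Sigma_{\bm\mu})$ on which $\nu_z=\bm\mu(\ord_z\bm p)$ for all $z\in\C$. Then $H^i_c(Y)=0$ for $i<\dim M-2\dim U_+$.
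\end{lem}
\begin{proof}
We may assume that $Y$ is nonempty. Put $\beta=\bm\mu(\bm m)+\nu+2\rho=\sum\beta_j\alpha_j$. Over $Y$, the frames are regular maps $\C\to G/U_+$, and $\deg(gv_j)=\beta_j$ by \eqref{deg}. The leading coefficients of the $gv_j$ form a point of $G/U_+$. Let $\wt Y$ be the space of frames over $Y$ with $\bm p$ monic and with leading coefficients $v_j$. By Lemma \ref{frames}, it is a principal $U_+$-bundle over $Y$. It is therefore enough to show that $H^i_c(\wt Y)=0$ for $i<\dim M$.

We first show that $\wt Y$ is affine. Let $\mc Z$ be the variety of maps $\bP^1\to G/B_+$ of degree $\beta$ which send $\infty$ to $B_+$. Equations \eqref{eta} and \eqref{c} define $\wt Y$ as a closed subvariety of $M\times\mc Z$. The variety $\mc Z$ is known to be affine, cf.\ \cite[Section 4]{BF}. Our $\beta$ is dominant, and in this case the argument is short. Consider $B_+$-bundles on $\bP^1$, trivialized at $\infty$, such that the line bundle of each positive root $\check\alpha$ has degree $-\langle\beta,\check\alpha\rangle$. They have no automorphisms. Their moduli space is a tower of torsors under the vector spaces $H^1(\mc O(-\langle\beta,\check\alpha\rangle-1))$, so it is an affine space. The variety $\mc Z$ is the locus where the induced $G$-bundle $\mc F$ is trivial. This is the complement of the zero set of the determinant of $R\Gamma(\mathrm{ad}\,\mc F(-1))$.

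Next we find local equations. On $\wt Y$, the polynomial $y_j$ is monic of degree $\beta_j$. Its roots are the intersections of the curve with the $j$-th $B_-$-invariant Schubert divisor. Call $(\bm p,\bm y)$ generic if $y_1\cdots y_r$ has simple roots and none of them is a root of $p_1\cdots p_s$. By Kleiman's transversality theorem and the density of $B_-U_+$, every $U_+$-orbit in $\wt Y$ contains generic points. We claim that the generic part of $\wt Y$ is the set of generic points of $M\times\prod_j\A^{\beta_j}$ which satisfy the Bethe ansatz equations
\begin{equation}\label{bae}
\operatorname{res}_{x=t}c_j(\bm p,\bm y)\,dx=0\quad\text{for all roots $t$ of $y_j$},\quad j=1,\dots,r.
\end{equation}

This is essentially contained in \cite{MV}, and we recall the proof. The equations are necessary for exactness. Conversely, suppose that they hold. Near a root $t$ of $y_j$, the function $c_j$ has a primitive $\phi$ with a simple pole. Substitute $\eta=\eta_1\exp(\phi f_j)$ in \eqref{eta}. We get
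\[
\eta_1^{-1}\eta_1'=\sum\nolimits_{i\ne j}c_i\exp(\phi\operatorname{ad}f_j)f_i .
\]
The right side is holomorphic at $t$, because $c_i$ vanishes to order $-a_{ij}$ and $(\operatorname{ad}f_j)^{1-a_{ij}}f_i=0$. So $\eta$ is meromorphic at $t$. Moreover, $g=\eta\prod y_i^{\alpha_i}$ is regular at $t$ as a map to $G/U_+$, since the vector $(y_j,\phi y_j)$ is holomorphic and nonzero there. At infinity, $c_j\,dx$ has a zero of order $\langle\nu,\check\alpha_j\rangle$. Thus the solution with $\eta(\infty)=1$ is rational and gives a point of $\wt Y$. This point depends holomorphically on $(\bm p,\bm y)$, which proves the claim.

There are $|\beta|$ equations in \eqref{bae}, on a manifold of dimension $\dim M+|\beta|$. The lemma now follows from Artin's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{vanish}}
We construct a finite filtration of $A=A_{\bm m,\nu}(\Sigma)$ by closed subsets whose successive differences have the form considered in Lemma \ref{key}, with $\dim M\ge c|\bm m|$. The theorem then follows from the long exact sequences of cohomology with compact support.

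Choose nonzero generators $\sigma_a=(\la_a,\bm l^{(a)})$, $a=1,\dots,t$, of $\Sigma$. Order the vectors $\bm d\in\N^t$ first by $|\bm\la(\bm d)|$ and then lexicographically. This total order is compatible with addition. Each $\sigma\in\Sigma$ has finitely many presentations $\sigma=\sum d_a\sigma_a$, so it has a least one. Let $\mc N\subset\N^t$ be the set of least presentations. It is stable under decreasing the coordinates. By Dickson's lemma there is an integer $E\ge1$ such that membership of $\bm d$ in $\mc N$ depends only on the numbers $\min(d_a,E)$.

For each $\bm d$ with $\sum d_a\bm l^{(a)}=\bm m$, formula \eqref{theta} gives a map $A_{\bm d,\nu}(\Sigma_{\bm\la})\to A$. It is proper by Lemma \ref{finite}. Every point of $A$ has a distinguished lift $\bm q$, for which $\ord_z\bm q$ is the least presentation of the label at $z$ for all $z\in\C$. Let $\bm q'$ be any lift. At each $z$, either $\ord_z\bm q'$ is a presentation of the label, or $|\bm\la(\ord_z\bm q')|>|\nu_z|$. Hence $\deg\bm q'$ is strictly greater than $\deg\bm q$ unless $\bm q'=\bm q$.

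Filter $A$ by the unions of the images of these maps, in increasing order of $\bm d$. By the previous paragraph and properness, the successive differences are homeomorphic to the sets
\[
Y_{\bm d}=\{(\bm q,\nabla)\in A_{\bm d,\nu}(\Sigma_{\bm\la})\mid\bm q\in O_{\bm d},\ \nu_z=\bm\la(\ord_z\bm q)\text{ for all }z\in\C\}.
\]
Here $O_{\bm d}\subset\A^{\bm d}$ is the open set on which $\ord_z\bm q\in\mc N$ for all $z$.

The set $O_{\bm d}$ need not be affine, so we cut it further. Suppose, for notation, that $d_1$ is the largest coordinate of $\bm d$. Write $q_1=q_0h^E$, where $q_0$ and $h$ are monic and all roots of $q_0$ have multiplicity less than $E$. Mark each root $z$ of $q_0q_2\cdots q_t$ by the vector $\ord_z(q_0,q_2,\dots,q_t)$. Partition $O_{\bm d}$ according to the multiset of these vectors. Under specialization to a different part, either $\deg h$ increases, or it stays the same and the number of marked points decreases. So the parts are the successive differences of a closed filtration.

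A part $M$ is parametrized by a configuration of distinct marked points in $\C$ and a monic polynomial $h$. If $(E,0,\dots,0)\notin\mc N$, then $h=1$. Otherwise the only condition is that $h$ does not vanish at the marked points whose vector leaves $\mc N$ when $(E,0,\dots,0)$ is added. Thus $M$ is smooth and affine, and
\[
\dim M\ge\frac{\deg q_0}{E}+\deg h=\frac{d_1}{E}\ge\frac{|\bm m|}{E\sum_a|\bm l^{(a)}|}.
\]
Lemma \ref{key} applies to the preimage of $M$ in $Y_{\bm d}$.\qed

\section{Proof of main theorems}\label{sec proof}
\subsection{Proof of Proposition \ref{pi1}}\label{proof pi1}
A swallowtail cycle is a cycle for which all the weights $\mu_a$ and $\la_a$ are zero. So it is enough to consider a nonempty cycle $Z$. Order its nonempty intersections with the cells \eqref{cells} by increasing $|\bm m|$.

Such an intersection $Y$ is closed in its affine space and invariant under the maps $x\mapsto ax+b$. The top coefficients in \eqref{coord} are constant on $Y$, and dilations act on the remaining coefficients with positive weights. Hence $Y$ is contractible. If $\bm m\ne0$, translations identify $Y$ with $\C\times Y_0$, where $Y_0$ is the subset on which the roots of $p_1\cdots p_s$ sum to zero. In this case $Y$ is noncompact and has exactly one end.

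The first intersection is compact, so it is the single point with $\bm m=0$. Let $Y$ be a later one, and let $Z'$ be the union of those which precede it. Let $V$ be an open regular neighborhood of $Z'$ in the projective variety $Z'\cup Y$. Since $Y$ has one end, $V\cap Y$ is nonempty and connected. By the van Kampen theorem, if $Z'$ is connected and simply connected, then so is $Z'\cup Y$.\qed

\subsection{Stability}
We use the notation of Theorem \ref{main}, and we take $\tau,K$ from Lemma \ref{absorb}. Let $\bm n'$ be obtained from $\bm n$ by adding a nonnegative multiple of $\tau$ to $n_1$. Since $V_0\subset V_{\la_1}^{\otimes\tau}$, we have closed inclusions $Z_{\bm n}\subset Z_{\bm n'}$ and $C_{\bm n}\subset C_{\bm n'}$. They keep the polynomials unchanged and increase the multiplicity at infinity.

\begin{prop}\label{stab}
For every $k$ there is $n_0$ with the following property. If $n_1\ge n_0$ and $\bm\la(\bm n)\in Q$, then for all such $\bm n'$,
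\[
H^i(Z_{\bm n'},Z_{\bm n})=H^i(C_{\bm n'},C_{\bm n})=0\quad\text{for}\quad i\le k+1.
\]
If the $\bm l^{(a)}$ are linearly independent, then $n_0$ can be taken linear in $k$.
\end{prop}
\begin{proof}
Let $X^j_{\bm n}$ be the $(j+1)$-fold fiber product of $\Gr_{\bm\la}(\bm n)$ over $Z_{\bm n}$. Let $\Sigma^j$ be the set of tuples $(\nu,\bm d^0,\dots,\bm d^j)$ such that all $(\nu,\bm d^b)$ belong to $\Sigma_{\bm\la}$ and $\sum_ad^b_a\bm l^{(a)}$ does not depend on $b$. It is finitely generated by Gordan's lemma, so it is a label monoid. The variety $X^j_{\bm n}$ is the union of the cells $A_{\bm m,\nu}(\Sigma^j)$, $\bm m=(\bm m^0,\dots,\bm m^j)$, for which $(\nu,\bm n-\bm m^b)\in\Sigma_{\bm\la}$ for all $b$.

Consider a nonempty cell of $X^j_{\bm n'}$. By Lemma \ref{finite}, we have $(\nu^*,\bm m^b)\in\Sigma_{\bm\la}$. Hence $\bm\la(\bm n-\bm m^b)-\nu\in Q$ and $|\nu|\le|\bm m|\max_a|\la_a|$. By Lemma \ref{absorb}, the cell lies in $X^j_{\bm n}$ unless
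\[
n_1<|\bm m|+K\big(1+|\bm m|\max\nolimits_a|\la_a|\big).
\]
Filter $X^j_{\bm n'}\setminus X^j_{\bm n}$ by $|\bm m|$ and apply Theorem \ref{vanish}. We obtain positive constants $\epsilon_j,K_j$, independent of $\bm n$ and $\bm n'$, such that
\[
H^i(X^j_{\bm n'},X^j_{\bm n})=H^i_c(X^j_{\bm n'}\setminus X^j_{\bm n})=0\quad\text{for}\quad i<\epsilon_jn_1-K_j .
\]

Cohomological descent for proper surjections \cite[Section 5.3]{D} gives a spectral sequence $H^i(X^j_{\bm n'},X^j_{\bm n})\Rightarrow H^{i+j}(Z_{\bm n'},Z_{\bm n})$. Only $j\le k+1$ contribute to the degrees in question, so the statement for $Z$ follows. If the $\bm l^{(a)}$ are linearly independent, then $X^0_{\bm n}\to Z_{\bm n}$ is a homeomorphism and only $j=0$ is needed.

For $C$, repeat the proof with all weights replaced by zero. Then $\nu=0$, and a cell of $X^j_{\bm n'}$ lies in $X^j_{\bm n}$ unless $n_1<|\bm m|$.
\end{proof}

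By the Leray spectral sequence, vanishing of relative cohomology up to a given degree is inherited by preimages in a principal bundle. Hence the inclusions
\[
\iota:\wt Z_{\bm n}\to\wt Z_{\bm n'},\qquad\iota_C:\wt C_{\bm n}\to\wt C_{\bm n'}
\]
induce isomorphisms on $H^i$ for $i\le k$.

\subsection{Proof of Theorem \ref{main}}\label{proof main}
Fix $\bm n$ as in Proposition \ref{stab}. For a suitable $\bm n'$ we will factor $\iota$, up to homotopy, through a space $\mc E$ which has the cohomology of $\wt C_{\bm n}$ in degrees at most $k$. Let $\mc P_D$ be the space of nonzero polynomials of degree at most $D$. It is homotopy equivalent to $S^{2D+1}$.

\smallskip

{\it The space $\mc E$.} Choose $D_1>k$ which bounds the degrees of the $y_j$ on $\wt Z_{\bm n}$. Put $b=rD_1\dim U_-$ and choose $D_2>b+k$. Let $\mc E$ be the space of tuples $(\bm p,\bm y,\bm h,\eta)$ such that $\bm p\in\wt C_{\bm n}$, $\bm y\in\mc P_{D_1}^r$, $\bm h\in\mc P_{D_2}^r$, and $\eta$ is a rational $U_-$-valued solution of
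\begin{equation}\label{E}
\eta^{-1}\eta'=\sum\nolimits_jc_j(\bm p,\bm y)\,h_j^e\,f_j .
\end{equation}
It is a principal $U_-$-bundle over the set $\mc E_0$ of triples $(\bm p,\bm y,\bm h)$ for which the tuple $(c_jh_j^e)$ is exact. Local trivializations are given by the value of $\eta$ at a regular point. The set $\mc E_0$ is closed, since the monodromy along a fixed loop is continuous.

We claim that the projection $\mathrm{pr}:\mc E\to\wt C_{\bm n}$ induces isomorphisms on $H^i$ for $i\le k$. Fix $(\bm p,\bm y)$. The functions $c_j$ have at most $rD_1$ poles in $\C$ altogether. Each root component of the logarithm of the monodromy around a pole is a polynomial in $\bm h$, multihomogeneous of nonzero multidegree. So exactness defines a subset of $(\bP^{D_2})^r$ by at most $b$ equations.

The complement of this subset is covered by at most $b$ open sets, one for each equation. Every nonempty intersection of these open sets is a product of projective spaces and a smooth affine variety of dimension at least $D_2$. By the Mayer--Vietoris sequence, the complement has $H^i_c=0$ for $i\le D_2-b$, and in particular for $i\le k+1$.

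By proper base change over $\wt C_{\bm n}\times\mc P_{D_1}^r$, the pair
\[
\big(\wt C_{\bm n}\times\mc P_{D_1}^r\times(\bP^{D_2})^r,\ \mc E_0/(\C^*)^r\big)
\]
has no cohomology in degrees at most $k+1$. The same then holds for its preimage $(\wt C_{\bm n}\times\mc P_{D_1}^r\times\mc P_{D_2}^r,\mc E_0)$. Since $D_1,D_2>k$ and $U_-$ is contractible, the claim follows.

Define $\varsigma:\wt Z_{\bm n}\to\mc E$ by sending $(\bm p,\eta\prod y_j^{\alpha_j})$ to $(\bm p,\bm y,(1,\dots,1),\eta)$. Then $\mathrm{pr}\circ\varsigma=\pi$.

\smallskip

{\it A map from $\mc E$ to $\wt Z_{\bm n'}$.} The degrees of the rational functions in \eqref{E} are bounded. By \eqref{residue}, the weights $\nu_z$ of the curves $\eta B_+$ are bounded uniformly on $\mc E$. Choose an integer $D_3$ greater than all the numbers $K(1+|\nu_z|)$. Put
\[
w=p_1\cdots p_s\,y_1\cdots y_r,\qquad v=w^{D_3}h_1\cdots h_r .
\]
Choose $D_4$ greater than $\deg v$ everywhere on $\mc E$, and put $n_1'=n_1+\tau(D_3+D_4)$. The weight $\xi=\tau\bm\mu(\bm l^{(1)})$ belongs to $Q$, because it is congruent to $\tau\la_1$. Define
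\[
\Psi(\bm p,\bm y,\bm h,\eta)=\Big(\bm p\,v^{\tau\bm l^{(1)}},\ \ \eta\,v^{\xi}\prod\nolimits_jy_j^{\alpha_j}h_j^{-e\omega_j}\Big).
\]
By \eqref{c} and \eqref{E}, the second component satisfies the frame equation for the first one.

We check that $\Psi$ takes values in $\wt Z_{\bm n'}$. Choose $\bm q\in\bP_{\bm n}$ over $\bm p$, and put $\bm q'=(q_1v^\tau,q_2,\dots,q_t)\in\bP_{\bm n'}$. We must show that $(\nu_z,\ord_z\bm q')\in\Sigma_{\bm\la}$ for all $z\in\bP^1$. There are three cases.
\begin{enumerate}
\item Let $z\in\C$ and $w(z)\ne0$. Then $\nu_z=\sum\ord_z(h_j)e\omega_j$ and $\ord_z\bm q'=(\tau\sum\ord_zh_j,0,\dots,0)$. Lemma \ref{absorb}(1) applies.
\item Let $w(z)=0$. By \eqref{residue}, $\nu_z\equiv\bm\mu(\ord_z\bm p)\equiv\bm\la(\ord_z\bm q')$ modulo $Q$. Also $\ord_zq_1'\ge D_3$. Lemma \ref{absorb}(2) applies.
\item Let $z=\infty$. The same congruence follows from the first two cases, formula \eqref{plucker}, and $\bm\la(\bm n')\in Q$. Also $\ord_\infty q_1'\ge D_3$. Lemma \ref{absorb}(2) applies again.
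\end{enumerate}
By Lemma \ref{frames}, the resulting frames are given by polynomials of bounded degree. They depend continuously on the point of $\mc E$ away from the roots of $v$. Hence $\Psi:\mc E\to\wt Z_{\bm n'}$ is continuous.

\smallskip

{\it Two homotopies.} For every $u\in\mc P_{D_4}$, the formula $(\bm p,g)\mapsto(\bm p\,u^{\tau\bm l^{(1)}},gu^\xi)$ maps $\wt Z_{\bm n}$ to $\wt Z_{\bm n'}$. Its first component maps $\wt C_{\bm n}$ to $\wt C_{\bm n'}$. Move $u$ linearly from $v$ to $x^{D_4}$, and then from $x^{D_4}$ to $1$. This path stays in $\mc P_{D_4}$. If $\pi'$ denotes the projection $\wt Z_{\bm n'}\to\wt C_{\bm n'}$, we obtain
\begin{equation}\label{hom}
\Psi\circ\varsigma\simeq\iota,\qquad\pi'\circ\Psi\simeq\iota_C\circ\mathrm{pr}.
\end{equation}

\smallskip

{\it Conclusion.} Consider cohomology in degrees at most $k$, where $\iota^*$, $\iota_C^*$, and $\mathrm{pr}^*$ are isomorphisms. The first homotopy in \eqref{hom} shows that $\Psi^*$ is injective, and the second shows that it is surjective. Hence $\varsigma^*$ is an isomorphism, and so is $\pi^*=\varsigma^*\mathrm{pr}^*$.

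This holds over every field, and $\wt Z_{\bm n}$ and $\wt C_{\bm n}$ have finitely generated homology. So the relative integral homology of $\pi$ vanishes in degrees at most $k$. By the Serre spectral sequence over $B\wh G$, the same is true for the map $Z_{\bm n}\to\mc B_{\bm n}$ in \eqref{class}. Both spaces are simply connected by Proposition \ref{pi1}. By Whitehead's theorem this map is $k$-connected, and therefore so is $\pi$.\qed

\subsection{Proof of Theorems \ref{det} and \ref{sd}}\label{proof sd}
Let $\omega=(x-y)^kS(x,y)$ with $S(x,x)\not\equiv0$. The matrix $(\partial_x^i\partial_y^j\omega(x,x))_{i,j=0}^k$ has zero entries for $i+j<k$. Its entries for $i+j=k$ are nonzero multiples of $S(x,x)$. Hence
\begin{equation}\label{rank}
\det\big(\partial_x^i\partial_y^j\omega(x,x)\big)_{i,j=0}^k=\mathrm{const}\cdot S(x,x)^{k+1}\not\equiv0,
\end{equation}
and $\omega$ has rank at least $k+1$. Thus every point of $\mc R\cap\bP(\mc L)$ has rank exactly $N$ and vanishes to order exactly $N-1$ on the diagonal. In particular, the intersection lies in the smooth locus $\mc R^\circ$ of elements of rank $N$.

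Let $X\in\Gr(N,d)$ have a basis $\phi_1,\dots,\phi_N$. Let $W_1,\dots,W_N$ be the cofactors of the last row of its Wronski matrix. They form a basis of $X^\vee$. A function $\sum g_j(x)\phi_j(y)$ vanishes to order at least $N-1$ on the diagonal if and only if $\sum g_j\phi_j^{(i)}=0$ for $i\le N-2$. This means that $g_j=\psi W_j$ for one rational function $\psi$. Therefore $X\otimes X$ contains a nonzero element $\omega$ divisible by $(x-y)^{N-1}$ if and only if $X$ is self-dual.

A rational function which preserves $X$ is constant, so this $\omega$ is unique up to a scalar. Hence $\omega(y,x)$ is proportional to $\omega(x,y)$. By \eqref{rank}, the order of vanishing is exactly $N-1$, so the factor is $(-1)^{N-1}$ and $\omega\in\mc L$. We have shown that $\omega\mapsto X_\omega$ maps $\mc R\cap\bP(\mc L)$ bijectively onto $\sGr(N,d)$. Its scheme-theoretic fibers are the linear spaces $\bP(\mc L\cap(X\otimes X))$, which are reduced points. The map is proper, so it is a closed embedding.

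The space $\mc L$ consists of the polynomials $(x-y)^{N-1}S$ with $S$ symmetric of degree at most $m$ in each variable. So $\dim\bP(\mc L)=m(m+3)/2$. The codimension of $\mc R$ is $m(m-1)/2$ for even $N$ and $m(m+1)/2$ for odd $N$. In both cases
\begin{equation}\label{exp}
\dim\mc R^\circ-\operatorname{codim}\bP(\mc L)=n.
\end{equation}
Thus every component of $\mc R\cap\bP(\mc L)$ has dimension at least $n$.

The linear projection $\omega\mapsto S(x,x)$ to $\bP^{2m}$ has no base points on $\mc R\cap\bP(\mc L)$, so it is finite there. For $k=N-1$ the left side of \eqref{rank} is proportional to $\Wr(X_\omega)^2$. If $N$ is odd, it follows that $S(x,x)$ is a square. In both cases the image has dimension at most $n$. Hence the intersection has pure dimension $n$, and by \eqref{exp} it is a local complete intersection. Theorem \ref{det} is proved.

\smallskip

We now use the Lefschetz theorem of Goresky and MacPherson, see \cite[Part II, 1.2]{GM} or \cite[Theorem 9.1]{FL}. Let $Y$ be a smooth connected locally closed subvariety of a projective space. Let $L$ be any linear subspace of codimension $c$, and let $L_\epsilon$ be its $\epsilon$-neighborhood in the Fubini--Study metric. The theorem says that, for small $\epsilon$, the inclusion $Y\cap L_\epsilon\to Y$ is $(\dim Y-c)$-connected.

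Take $Y=\mc R^\circ$ and $L=\bP(\mc L)$. The compact set $\mc R\setminus\mc R^\circ$ does not meet $L$. So for small $\epsilon$ we have $\mc R^\circ\cap L_\epsilon=\mc R\cap L_\epsilon$, and this set deformation retracts onto $\mc R\cap L$. By \eqref{exp}, the inclusion $\sGr(N,d)\to\mc R^\circ$ is $n$-connected.

Finally, $\mc R^\circ$ is the quotient by $G_N$ of the variety of linearly independent $N$-tuples in $\C^d$. That variety is $2m$-connected. Hence $\mc R^\circ\to BG_N$ is $(2m+1)$-connected. Since $n\le2m$, Theorem \ref{sd} follows.\qed

\end{document}
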